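\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\map}{\mathrm{Map}}
\newcommand{\fib}{\mathrm{Fib}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Gauge groups over arbitrary closed 4-manifolds]{Homotopy types of gauge groups over closed 4-manifolds with arbitrary fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed, connected, orientable 4-manifold, with no restriction on its fundamental group. We show that the attaching map of its top cell factors through a Hopf map after one suspension. As a result, a gauge group over $M$ with simple, simply-connected, compact structure group has the corresponding gauge group over $S^4$ as a factor if $M$ is spin, and the one over $\CP^2$ if the intersection form is odd. The remaining manifolds need a third family of models. We classify up to integral homotopy equivalence the $SU(2)$- and $SU(3)$-gauge groups over every such $M$, and the $SU(2)$-gauge groups over every non-orientable closed 4-manifold.
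\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple, simply-connected, compact Lie group. Throughout, $M$ is a closed, connected, topological 4-manifold. The gauge group of a principal $G$-bundle over $M$ consists of the bundle automorphisms covering the identity. Since $BG$ is 3-connected and $\pi_4(BG)\cong\Z$, a bundle is determined by a class $t\in H^4(M;\Z)$, and we write $\G_t(M)$ for its gauge group. Thus $t\in\Z$ if $M$ is oriented and $t\in\Z/2$ if $M$ is non-orientable. One would like to decompose $\G_t(M)$ into simpler spaces, and to decide when $\G_t(M)\simeq\G_s(M)$.

For simply-connected $M$, the space $\G_t(M)$ is a product of copies of $\Omega^2G$ with $\G_t(S^4)$ in the spin case, by Theriault \cite{Th10}, and with $\G_t(\CP^2)$ in the non-spin case, by So \cite{So1}. Writing $(a,b)$ for the greatest common divisor, the following is known for such $M$.
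\begin{itemize}
\item For $G=SU(2)$, the homotopy type of $\G_t(M)$ is classified by $(12,t)$ if $M$ is spin and by $(6,t)$ if not \cite{Ko,KT}.
\item For $G=SU(3)$, it is classified by $(24,t)$ if $M$ is spin. If $M$ is not spin, then $(12,t)=(12,s)$ is necessary for $\G_t(M)\simeq\G_s(M)$, and is sufficient after localizing at any prime \cite{HK06,Th12}.
\end{itemize}

So \cite{So1} extended the decompositions to smooth orientable manifolds whose fundamental group is free or is cyclic of odd prime power order. For free products of these groups he obtained them after multiplying by additional copies of $\Omega^2G$. So and Theriault \cite{ST} then decomposed $\Sigma M$ whenever $H_1(M)$ has no 2-torsion, and applied this to gauge groups over such manifolds. Allowing 2-torsion, Li \cite{Li} described the possible homotopy types of $\Sigma^2M$ by means of a secondary operation and higher Bocksteins, and desuspended them under the assumption that certain Postnikov squares vanish.

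In this paper the fundamental group is arbitrary. Write $M\simeq M_3\cup_fe^4$, where $M_3$ is a finite connected 3-complex with one vertex; this is possible by \cite{KS} and \cite[Theorem 2.4]{Wa}. Suppose that $M$ is orientable. Let $r=r(M)$ be the least integer $r\geq0$ such that $w_2(M)$ is the reduction of an integral class killed by $2^r$, and put $r=\infty$ if there is no such integer. Then $r=0$ exactly when $M$ is spin, and $r=\infty$ exactly when the intersection form is odd (Lemma~\ref{lift}). An Enriques surface has $r=1$. Let $P^k(a)=S^{k-1}\cup_ae^k$, let $i$ be the inclusion of its bottom cell, and let $\eta$ denote the Hopf map and its suspensions. Our model complexes are
\[
Q_0=S^4,\qquad Q_r=P^3(2^r)\cup_{i\eta}e^4\quad(0<r<\infty),\qquad Q_\infty=\CP^2.
\]

Write $H_1(M)\cong\Z^m\oplus T$ and $H_2(M)\cong\Z^n\oplus T$ with $T$ finite. We will see that $H_2(M)\cong H_2(Q_r)\oplus\Z^{n'}\oplus T'$ for some $n'$ and some finite group $T'$. Let $P^k(T)$ be the wedge of the Moore spaces belonging to the cyclic summands of $T$, and put
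\begin{align*}
W_0&=\bigvee^m(S^2\vee S^4)\vee\bigvee^{n'}S^3\vee P^3(T)\vee P^4(T'),\\
\Pi(M)&=\map^*(W_0,BG)\simeq(\Omega G\times\Omega^3G)^m\times(\Omega^2G)^{n'}\times\Omega G\{T\}\times\Omega^2G\{T'\}.
\end{align*}
Here $\Omega^kG\{T\}$ is the product, over the summands $\Z/a$ of $T$, of the homotopy fibers of the $a$-th power map on $\Omega^kG$. Some of our statements are more explicit under the condition
\begin{equation}\tag{$*$}\label{star}
\text{for all $b\geq1$, every map $M\to K(\Z/2^b,1)$ is zero on $H^3(-;\Z/2)$.}
\end{equation}
It holds if $H_1(M)$ has no 2-torsion, if $H_1(M)$ is cyclic, or if $\pi_1(M)$ is a free product of cyclic groups of any orders (Lemma~\ref{examples}).

\begin{thm}\label{susp}
Let $M$ be orientable. Then $\Sigma f\simeq c\circ\eta$ for some $c\in\pi_3(\Sigma M_3)$, and $\Sigma f$ is null-homotopic if and only if $M$ is spin. There is a homotopy cofibration $W\to\Sigma M\to\Sigma Q_r$, with $W$ a finite complex, such that:
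\begin{itemize}
\item if $r=0$ or $r=\infty$, then $\Sigma M\simeq\Sigma Q_r\vee W$;
\item if \eqref{star} holds, then $W\simeq W_0$ and $\Sigma M\simeq\Sigma Q_r\vee W_0$;
\item in all cases, $\Sigma^2M\simeq\Sigma^2Q_r\vee\Sigma W_0$.
\end{itemize}
\end{thm}

In particular, the types in \cite[Theorem 1.1]{Li} whose top cell is attached to a Moore space coming from $H_1(M)$ never occur. Our main result is the corresponding statement for gauge groups. Localizations and completions are always those of the base component.

\begin{thm}\label{main}
Let $M$ be orientable and let $W$ be as in Theorem~\ref{susp}. For all $G$ and $t$ the following hold.
\begin{enumerate}
\item If $M$ is spin, then $\G_t(M)\simeq\G_t(S^4)\times\map^*(M_3,G)$.
\item If the intersection form is odd, then $\G_t(M)\simeq\G_t(\CP^2)\times\map^*(W,BG)$.
\item If \eqref{star} holds, then $\G_t(M)\simeq\G_t(Q_r)\times\Pi(M)$.
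\item In all cases there is a homotopy fibration $\G_t(Q_r)\to\G_t(M)\to\map^*(W,BG)$ and a homotopy equivalence
\[
\Omega\G_t(M)\simeq\Omega\G_t(Q_r)\times\Omega\Pi(M),
\]
and the equivalence in (1) holds after localizing at any odd prime.
\end{enumerate}
\end{thm}

Part (3) contains all cases of \cite[Theorem 1.2]{So1}, without the additional factors $\Omega^2G$ and without the restriction to odd primes. Parts (1), (2) and (4) make no assumption on $\pi_1(M)$. For the two smallest unitary groups we obtain a complete classification.

\begin{thm}\label{class}
The following statements concern integral homotopy equivalences.
\begin{enumerate}
\item Let $G=SU(2)$ and let $M$ be orientable. Then $\G_t(M)\simeq\G_s(M)$ if and only if $(d,t)=(d,s)$, where $d=12$ if $M$ is spin and $d=6$ otherwise.
\item Let $G=SU(3)$ and let $M$ be orientable. Then $\G_t(M)\simeq\G_s(M)$ if and only if $(d,t)=(d,s)$, where $d=24$ if the intersection form is even and $d=12$ otherwise.
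\item Let $G=SU(2)$ and let $M$ be non-orientable. Then $\G_0(M)\simeq\G_1(M)$ if and only if $x^4\neq0$ for some $x\in H^1(M;\Z/2)$.
\end{enumerate}
\end{thm}

The dividing lines in (1) and (2) are different. An Enriques surface behaves like $\CP^2$ for $SU(2)$ and like $S^4$ for $SU(3)$, so the spin/non-spin alternative of \cite[Corollary 1.3]{So1} fails in the presence of 2-torsion. Even for $M=\CP^2$, part (2) strengthens the local equivalences of \cite{Th12} to integral ones. For other structure groups we have the following reduction.

\begin{cor}\label{transfer}
Let $M$ be orientable and let $p$ be a prime. If $p$ is odd or $M$ is spin, then $\G_t(M)^\wedge_p\simeq\G_s(M)^\wedge_p$ if and only if $\G_t(S^4)^\wedge_p\simeq\G_s(S^4)^\wedge_p$. If the intersection form is odd, the same holds for every $p$ with $\CP^2$ in place of $S^4$.
\end{cor}

Section 2 shows that $\G_t(M)$ depends only on $\Sigma f$. In Section 3 we determine $\Sigma f$ by mapping $\Sigma M_3$ to a wedge of suspended circles and infinite lens spaces, and prove Theorems~\ref{susp} and~\ref{main} and Corollary~\ref{transfer}. Theorem~\ref{class} is proved in Section 4.

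\section{A decomposition criterion for gauge groups}

The criterion of \cite[Theorem 1.1]{So1} requires a wedge summand of $\Sigma M$ to come from a map into $M$ itself. We avoid this requirement by using the standard clutching description of a bundle.

Let $X$ be a finite connected complex of dimension at most 3, let $f:S^3\to X$ be a based map, and let $\epsilon:S^3\to G$ be a based map generating $\pi_3(G)$. Pointwise multiplication makes $\Omega^3G$ a homotopy commutative topological group, and we write homotopy classes of maps into it additively. Define
\[
\partial:G\to\Omega^3G,\qquad\partial(g)=\epsilon^{-1}\cdot g\epsilon g^{-1}.
\]
Up to sign, $\partial$ is adjoint to the Samelson product $\langle\epsilon,1_G\rangle$. We denote the homotopy fiber of a map $\Phi$ by $\fib(\Phi)$.

\begin{lemma}\label{model}
The gauge group $\G_t(X\cup_fe^4)$ is homotopy equivalent to $\fib(\Phi_t)$, where
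\[
\Phi_t:G\times\map^*(X,G)\to\Omega^3G,\qquad\Phi_t(g,u)=\partial(g)^t\cdot(u\circ f).
\]
\end{lemma}

\begin{proof}
The bundle is obtained by gluing trivial bundles over $X$ and $D^4$ by the pointwise power $\gamma=\epsilon^t$. An automorphism is a pair of maps $v:X\to G$ and $w:D^4\to G$ with $w|_{S^3}=\gamma^{-1}(v\circ f)\gamma$. Let $g$ be their common value at the basepoint, and write $v=ug$ and $w=w'g$. Then $u$ and $w'$ are based, and the condition becomes
\[
w'|_{S^3}=\gamma^{-1}\cdot(u\circ f)\cdot g\gamma g^{-1}.
\]
Since $\map^*(D^4,G)$ is the path space of $\Omega^3G$, the gauge group is the homotopy fiber of
\[
(g,u)\longmapsto\epsilon^{-t}\cdot(u\circ f)\cdot(g\epsilon g^{-1})^t.
\]
This map is homotopic to $\Phi_t$ because $\Omega^3G$ is homotopy commutative.
\end{proof}

Identify $G$ with $\Omega BG$. For any based map $\varphi:S^4\to Y$ to a finite complex, let $F_t(\varphi)$ be the homotopy fiber of
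\[
t\partial+\varphi^*:G\times\map^*(Y,BG)\to\Omega^4BG.
\]
Its homotopy type is unchanged if $\varphi$ is altered by a homotopy or composed with a homotopy equivalence. Lemma~\ref{model} says that
\begin{equation}\label{Ft}
\G_t(X\cup_fe^4)\simeq F_t(\Sigma f).
\end{equation}

\begin{prop}\label{criterion}
Let $\varphi:S^4\to Y$ and $\varphi':S^4\to Y'$ be based maps.
\begin{enumerate}
\item If an equivalence $Y\simeq Y'\vee W$ takes $\varphi$ to $\varphi'$, then $F_t(\varphi)\simeq F_t(\varphi')\times\map^*(W,BG)$.
\item If an equivalence $\Sigma Y\simeq\Sigma Y'\vee\Sigma W$ takes $\Sigma\varphi$ to $\Sigma\varphi'$, then
\[
\Omega F_t(\varphi)\simeq\Omega F_t(\varphi')\times\Omega\map^*(W,BG).
\]
\item If $W\subset Y$ is a subcomplex, $Y'=Y/W$, and $\varphi'$ is induced by $\varphi$, then there is a fibration $F_t(\varphi')\to F_t(\varphi)\to\map^*(W,BG)$.
\end{enumerate}
\end{prop}

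\begin{proof}
In (1), the map $t\partial+\varphi^*$ is identified with the projection away from the factor $\map^*(W,BG)$ followed by $t\partial+(\varphi')^*$. In (2) the same is true of the looped maps, as $\Omega\map^*(Y,BG)=\map^*(\Sigma Y,BG)$. For (3), compose the fibrations
\[
F_t(\varphi)\to G\times\map^*(Y,BG)\to\map^*(W,BG).
\]
The fiber over the constant map is $F_t(\varphi')$.
\end{proof}

\section{Suspensions and gauge groups of orientable 4-manifolds}

In this section $M$ is oriented.

\subsection{Moore spaces and lens spaces}

Write $A=H_1(M)=\bigoplus_\alpha A_\alpha$, where each $A_\alpha$ is cyclic of infinite or prime power order. Let $K_\alpha=K(A_\alpha,1)$ be the circle, or the infinite lens space with one cell in each dimension. Let $P_\alpha\subset L_\alpha$ be its 2-skeleton and 3-skeleton, and consider the inclusion
\[
j:P=\bigvee_\alpha\Sigma P_\alpha\longrightarrow K=\bigvee_\alpha\Sigma K_\alpha.
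\]
Then $P$ is the 3-skeleton of $K$. If $A_\alpha$ is finite, then $L_\alpha$ is a parallelizable 3-manifold, so the attaching map of its top cell is stably trivial. Hence $P_\alpha$ is a stable retract of $L_\alpha$ for every $\alpha$.

\begin{lemma}\label{kappa}
Let $A_\alpha=\Z/a$, and let $\kappa_\alpha\in\pi_3(P^3(a))$ be the attaching map of the 4-cell of $\Sigma K_\alpha$. Then $\Sigma\kappa_\alpha=0$ and $2\kappa_\alpha=0$, and $\kappa_\alpha=0$ if $a$ is odd.
\end{lemma}

\begin{proof}
The class $\Sigma\kappa_\alpha$ is stably trivial and lies in the stable range. By Whitehead's exact sequence, $\pi_3(P^3(a))\cong\Gamma(\Z/a)$ is generated by $i\eta$, and has order $a$ or $2a$ according as $a$ is odd or even. If $\kappa_\alpha=k\cdot i\eta$, then the standard generator of $H^2(\Sigma L_\alpha;\Z/a)$ has cup square $k$ times a generator. Cup products vanish in a suspension, so $a$ divides $k$.
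\end{proof}

The next lemma is what makes assumptions on the fundamental group unnecessary.

\begin{lemma}\label{inj}
The homomorphism $j_*:\pi_4(P)\to\pi_4(K)$ is injective.
\end{lemma}

\begin{proof}
The Hilton--Milnor Theorem is natural in the wedge summands, and its terms of weight at least four are 4-connected. So $j_*$ is a direct sum of homomorphisms induced on $\pi_4$ by maps of the three kinds
\[
\Sigma P_\alpha\to\Sigma K_\alpha,\quad
\Sigma P_\alpha\wedge P_\beta\to\Sigma K_\alpha\wedge K_\beta,\quad
\Sigma P_\alpha\wedge P_\beta\wedge P_\gamma\to\Sigma K_\alpha\wedge K_\beta\wedge K_\gamma.
\]
By the Hurewicz Theorem, a map of the third kind induces the identity of $A_\alpha\otimes A_\beta\otimes A_\gamma$.

For the second kind, both spaces are 2-connected, so $\pi_4$ is stable. Now $P_\alpha\wedge P_\beta$ is a stable retract of $L_\alpha\wedge L_\beta$, and $K_\alpha\wedge K_\beta$ is obtained from the latter by attaching cells of dimension at least 5. Thus $\pi_3^s(P_\alpha\wedge P_\beta)\to\pi_3^s(K_\alpha\wedge K_\beta)$ is injective.

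For the first kind we may assume that $A_\alpha=\Z/a$. If $a$ is odd, then $\pi_4(P^3(a))=0$ by \cite[Lemma 3.3]{So1}. If $a$ is a power of 2, then stabilization $\pi_4(P^3(a))\to\pi^s_3(P_\alpha)$ is an isomorphism by \cite[Proposition 11.1.12]{Ba}; see also \cite[Lemma 2.1]{Li}. The map $\pi_3^s(P_\alpha)\to\pi_3^s(L_\alpha)$ is injective, and the Hurewicz homomorphism vanishes on its image. The kernel of $\pi^s_3(L_\alpha)\to\pi^s_3(K_\alpha)$ is generated by the attaching map of the 4-cell, whose Hurewicz image $a[L_\alpha]$ has infinite order. Therefore this kernel meets the image of $\pi_3^s(P_\alpha)$ trivially.
\end{proof}

\subsection{The attaching map of the top cell}

Let $(C_*,d)$ be the cellular chain complex of $M_3$, let $Z_2\subset C_2$ be the group of cycles, and let $M_2$ be the 2-skeleton. Choose cellular maps $x_\alpha:M_3\to K_\alpha$ inducing the projections $A\to A_\alpha$. Adding their suspensions in some fixed order gives a map
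\[
\theta:\Sigma M_3\to K
\]
which takes $\Sigma M_2$ into $P$. Each $x_\alpha\circ f$ is null-homotopic, since $K_\alpha$ is aspherical. As $\Sigma f$ is a co-H-map, it follows that
\begin{equation}\label{thetaf}
\theta\circ\Sigma f\simeq\ast.
\end{equation}

Let $S$ be a wedge of 3-spheres with $\pi_3(S)=Z_2$. Collapsing the 2-skeleton of $\Sigma M_2$ and realizing a retraction $C_2\to Z_2$ gives a map $\Sigma M_2\to S$. Its sum with the restriction of $\theta$ is a homology isomorphism $\Sigma M_2\to P\vee S$ of simply-connected complexes. We use it to identify $\Sigma M_2$ with $P\vee S$. Then $\theta$ restricts to $j$ on $P$ and is null-homotopic on $S$.

By the relative Hurewicz Theorem, $\pi_4(\Sigma M_3,\Sigma M_2)=C_3$. The boundary homomorphism has the form
\[
C_3\to\pi_3(P\vee S)=\pi_3(P)\oplus Z_2,\qquad e\longmapsto(\delta e,de).
\]
Apply naturality to $\theta:(\Sigma M_3,\Sigma M_2)\to(K,P)$. If $x_\alpha(e)$ denotes the degree with which $e$ covers the 3-cell of $K_\alpha$, we obtain
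\begin{equation}\label{delta}
\delta e=\sum_{A_\alpha\text{ finite}}x_\alpha(e)\,\kappa_\alpha.
\end{equation}
In particular $j_*\delta e=0$, and Lemma~\ref{kappa} gives $2\delta e=0$ and $\Sigma\delta e=0$. From now on we also regard $a\in A=\pi_2(P)$ and $z\in Z_2=\pi_3(S)$ as homotopy classes in $\Sigma M_3$.

\begin{lemma}\label{boundaries}
For $a\in A$ and $e\in C_3$, the Whitehead product $[a,de]$ and the composite $(de)\circ\eta$ are zero in $\pi_4(\Sigma M_3)$.
\end{lemma}

\begin{proof}
In $\pi_3(\Sigma M_3)$ we have $de=-\delta e$. The classes $[a,\delta e]$ and $(\delta e)\circ\eta$ of $\pi_4(P)$ are killed by $j_*$, so they vanish by Lemma~\ref{inj}.
\end{proof}

\begin{thm}\label{top}
The Poincar\'e dual of $w_2(M)$ is represented by an integral cycle. For every such cycle $z\in Z_2$ we have $\Sigma f\simeq z\circ\eta$.
\end{thm}

\begin{proof}
Since $M$ is orientable, its 4-cell is a cycle, so $\Sigma f$ has trivial image in $\pi_4(\Sigma M_3,\Sigma M_2)=C_3$. It therefore comes from
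\[
\pi_4(P\vee S)\cong\pi_4(P)\oplus\pi_4(S)\oplus(A\otimes Z_2),
\]
where the last summand is embedded by Whitehead products. Thus
\[
\Sigma f=\varphi+z\circ\eta+\sum_k[a_k,y_k]
\]
with $\varphi\in\pi_4(P)$, $a_k\in A$ and $z,y_k\in Z_2$. Applying $\theta$ and using \eqref{thetaf} gives $j_*\varphi=0$. Hence $\varphi=0$ by Lemma~\ref{inj}.

As in \cite{ST}, we detect the Whitehead products by cup products. Let $U$ be obtained from $S^3\vee\bigvee_k(S^2_k\vee S^3_k)$ by attaching a 5-cell along the sum of $\eta$ on the first sphere and the Whitehead products of the pairs $S^2_k,S^3_k$. The classes $z,a_k,y_k$ extend to a map $U\to\Sigma M$ of degree one on the top cell. Let $R$ be $\Z$ or a quotient of $\Z$. Computing in $U$, we find for $u\in H^2(\Sigma M;R)$ and $v\in H^3(\Sigma M;R)$ that
\[
0=\langle u\cup v,[\Sigma M]\rangle=\pm\sum_k\langle u,a_k\rangle\langle v,y_k\rangle.
\]
All homomorphisms $A\to R$ and $H_2(M)\to R$ arise from such $u$ and $v$. As $R$ varies, their products separate the elements of $A\otimes H_2(M)$, as one sees by decomposing both groups into cyclic summands. So $\sum a_k\otimes y_k$ vanishes in $A\otimes H_2(M)$, and hence lies in the image of $1\otimes d:A\otimes C_3\to A\otimes Z_2$. By Lemma~\ref{boundaries}, $\Sigma f\simeq z\circ\eta$.

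Consequently $z$ extends to a map $\Sigma\CP^2\to\Sigma M$ of degree one on the top cell. By the Wu formula and the stability of $Sq^2$, every $y\in H^2(M;\Z/2)$ satisfies
\[
\langle w_2\cup y,[M]\rangle=\langle Sq^2y,[M]\rangle=\langle y,z\rangle.
\]
So $z$ represents the dual of $w_2$. Any other integral cycle that does so differs from $z$ by an element of $2Z_2+dC_3$. By Lemma~\ref{boundaries} this does not change $z\circ\eta$.
\end{proof}

We now choose $z$ to generate a direct summand. This corresponds to the changes of basis in \cite{So1,Li} which concentrate $\eta$ on one wedge summand.

\begin{lemma}\label{lift}
The intersection form is odd if and only if $r=\infty$. If $r>0$, then the dual of $w_2$ is the reduction of a class $h_1$ generating a direct summand of $H_2(M)$, which is infinite if $r=\infty$ and has order $2^r$ otherwise.
\end{lemma}

\begin{proof}
Let $h\in H_2(M)$ be an integral lift of the dual of $w_2$. By the Wu formula and unimodularity, the form is even exactly when $h$ is divisible by 2 modulo torsion. This means that there is a torsion lift, or equivalently a 2-primary torsion lift.

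If the form is odd, subtract an element of $2H_2(M)$ from $h$ so that its coordinates modulo torsion are all 0 or 1. They are not all 0, so the resulting class generates an infinite cyclic summand.

If $0<r<\infty$, decompose the 2-primary torsion into cyclic summands. There is a lift $h_1$ which is the sum of a nonempty set of their generators. Every torsion lift has odd coefficients at these generators, so the largest of their orders is $2^r$. Then $h_1$ can replace one of these generators of order $2^r$ in the decomposition.
\end{proof}

Let $Y_r$ be the suspension of the 3-skeleton of $Q_r$. It is a point, $P^4(2^r)$ or $S^3$. Let $c_r:S^3\to Y_r$ be the inclusion of the bottom cell, or the constant map if $r=0$. The suspended attaching map of $Q_r$ is $c_r\circ\eta$.

\begin{prop}\label{cells}
There are a finite complex $Y\simeq\Sigma M_3$, a subcomplex $W\subset Y$ and a class $c\in\pi_3(Y)$ with the following properties.
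\begin{enumerate}
\item $\Sigma f$ corresponds to $c\circ\eta$. If $r<\infty$ then $c$ has finite order, and if $r=0$ then $c=0$ and $W=Y$.
\item There is an equivalence $Y/W\simeq Y_r$ taking $c$ to $c_r$.
\item If $r\in\{0,\infty\}$ or \eqref{star} holds, there is an equivalence $Y\simeq Y_r\vee W$ taking $c$ to $c_r$. If \eqref{star} holds, then $W\simeq W_0$.
\item There is an equivalence $\Sigma Y\simeq\Sigma Y_r\vee\Sigma W_0$ taking $\Sigma c$ to $\Sigma c_r$.
\end{enumerate}
\end{prop}

\begin{proof}
Decompose $H_2(M)$ into cyclic summands of infinite or prime power order, with generators $h_k$. If $r>0$, take $h_1$ from Lemma~\ref{lift}. Represent $h_k$ by $z_k\in Z_2$. When $h_k$ has finite order $m_k$, choose $e_k\in C_3$ with $de_k=m_kz_k$. If $m_k$ is odd, replace $h_k,z_k,e_k$ by their doubles. Then every $e_k$ is a cycle modulo 2. Choose also a basis $e'_1,\dots,e'_m$ of the cycles in $C_3$.

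Form $Y$ from $P\vee\bigvee_kS^3_k$ by attaching a 4-cell along $\delta e_k+m_k\iota_k$ for each $e_k$, and a 4-cell along $\delta e'_l$ for each $l$. Here $\iota_k$ is the inclusion of $S^3_k$. Map $Y$ to $\Sigma M_3$ by the inclusion on $P$, by $z_k$ on $S^3_k$, and by the relative homotopy classes $e_k$ and $e'_l$ on the 4-cells. This is an isomorphism on $H_2$, $H_3$ and $H_4$ by construction, so it is a homotopy equivalence.

If $r=0$, put $c=0$ and $W=Y$. Otherwise put $c=\iota_1$, and let $W$ consist of all cells except the 3-cell of $S^3_1$ and, if $r<\infty$, the 4-cell belonging to $e_1$. Theorem~\ref{top} identifies $\Sigma f$ with $c\circ\eta$. For $0<r<\infty$ we have $2^{r+1}c=-2\delta e_1=0$. This proves (1). Part (2) and the cases $r=0,\infty$ of (3) are clear from the cell structure.

Assume \eqref{star}. Each $x_\alpha$ extends over $M$, and each $e_k$ and $e'_l$ is a cycle modulo 2. So the integers $x_\alpha(e_k)$ and $x_\alpha(e'_l)$ are even whenever $A_\alpha$ is a 2-group. By \eqref{delta} and Lemma~\ref{kappa}, all $\delta e_k$ and $\delta e'_l$ vanish. Hence $W\simeq W_0$ and $Y\simeq Y_r\vee W_0$, relative to the 3-skeleta. This completes (3). Without \eqref{star} these classes still vanish after one suspension, which gives (4).
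\end{proof}

\subsection{The homotopy decompositions}

\begin{proof}[Proof of Theorem~\ref{susp}]
We have $\Sigma M\simeq Y\cup_{c\eta}e^5$ and $\Sigma Q_r=Y_r\cup_{c_r\eta}e^5$. So Proposition~\ref{cells} gives all the statements, except that $\Sigma f$ is essential when $M$ is not spin. In that case $Sq^2:H^3(\Sigma M;\Z/2)\to H^5(\Sigma M;\Z/2)$ is nonzero, so the top cell does not split off.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{Ft}, $\G_t(M)\simeq F_t(c\circ\eta)$ and $\G_t(Q_r)\simeq F_t(c_r\circ\eta)$. Propositions~\ref{criterion} and~\ref{cells} now give everything but the claim at odd primes.

For that claim let $\Phi'_t:G\times\map^*(M_3,G)\to\Omega^3G$ be the projection to $G$ followed by $t\partial$. Its homotopy fiber is $\G_t(S^4)\times\map^*(M_3,G)$. Since $2\Sigma f=0$, we have $2\Phi_t\simeq2\Phi'_t$. The squaring map of $\Omega^3G$ induces maps
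\[
\fib(\Phi_t)\longrightarrow\fib(2\Phi_t)\simeq\fib(2\Phi'_t)\longleftarrow\fib(\Phi'_t).
\]
All these spaces are homotopy equivalent to topological groups. By the Five Lemma, both maps induce isomorphisms on $\pi_k\otimes\Z[\frac12]$ for $k\geq1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{transfer}]
Let $Q$ be $S^4$ or $\CP^2$, as appropriate. Theorem~\ref{main} gives $\G_t(M)^\wedge_p\simeq\G_t(Q)^\wedge_p\times E$ for an H-space $E$ independent of $t$, so it remains to cancel $E$. By Gray's Krull--Schmidt theorem \cite{Gr}, a connected $p$-complete H-space of finite type is a weak product of atomic spaces, and these are unique up to order. Each factor occurs only finitely often, because the homotopy groups are finitely generated over the $p$-adic integers. Subtracting multiplicities cancels $E$.
\end{proof}

\begin{lemma}\label{examples}
Condition \eqref{star} holds if $H_1(M)$ has no 2-torsion, if $H_1(M)$ is cyclic, or if $\pi_1(M)$ is a free product of cyclic groups.
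\end{lemma}

\begin{proof}
In the first case every map $M\to K(\Z/2^b,1)$ factors through a circle. In the other two, $H^1(M;\Z/2)$ has a basis whose distinct members have product zero. Since $u^2=Sq^1u$ in degree one, every product of two classes of degree one is then the reduction of an integral torsion class. The generator of $H^3(K(\Z/2^b,1);\Z/2)$ pulls back to a product $xy$, where $x$ has degree one and $y$ is the reduction of a torsion class. For any $u\in H^1(M;\Z/2)$, the class $(ux)y$ is the reduction of a torsion element of $H^4(M;\Z)\cong\Z$, so it is zero. By duality, $xy=0$.
\end{proof}

\section{\texorpdfstring{$SU(2)$- and $SU(3)$-gauge groups over 4-manifolds}{SU(2)- and SU(3)-gauge groups over 4-manifolds}}

Let $G$ be $SU(2)$ or $SU(3)$. Put $V=S^2$ or $V=\CP^2$ respectively, and let $\iota:\Sigma V\to G$ be the standard inclusion. We use the following known calculations.
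\begin{enumerate}
\item[(F1)] For $SU(2)$, the adjoint of $\partial$ generates $\pi_6(S^3)\cong\Z/12$, and $\eta^3$ is the element of order two \cite{Ko,To}.
\item[(F2)] For $SU(3)$, both $\partial$ and $\partial\circ\iota$ have order 24 \cite{HK06}.
\item[(F3)] For $SU(3)$, the composite of $12\partial$ with $\Omega^4BG\to\map^*(\CP^2,BG)$ is null-homotopic \cite{Th12}; see also \cite[Section 2]{So2}. Equivalently, $12\partial$ lifts through $\eta^*:\Omega^3BG\to\Omega^4BG$.
\end{enumerate}
The statement about $\partial\circ\iota$ in (F2) comes from the unstable $K$-theory sequence of Hamanaka and Kono, which is recalled in \cite[Section 4]{So2}. If $k(\partial\circ\iota)=0$, that sequence places the vector $(k,k)$ in the subgroup of $H^6(\Sigma^4\CP^2)\oplus H^8(\Sigma^4\CP^2)$ generated by $(6,12)$ and $(0,24)$, which forces $24\mid k$.

\subsection{A necessary condition}

Here $M$ need not be orientable. We adapt the counting argument of \cite{Ko,HK06}. The groups involved may now be infinite, so we count their torsion elements. Let $q:M\to S^4$ be the pinch map, and let $J$ be the image of the homomorphism
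\[
[\Sigma V,G]\overset{\partial_*}{\longrightarrow}[\Sigma V,\Omega^3G]\cong[V\wedge S^4,G]\overset{q^*}{\longrightarrow}[V\wedge M,G].
\]
The middle group is finitely generated abelian and $\partial$ has finite order, so $J$ is a finite abelian group. The cofibration sequence of $f$ gives
\begin{equation}\label{kernel}
\ker q^*=\mathrm{im}\big((1\wedge\Sigma f)^*:[V\wedge\Sigma M_3,G]\to[V\wedge S^4,G]\big).
\end{equation}

\begin{lemma}\label{count}
Let $N$ be the exponent of $J$. If $\G_t(M)\simeq\G_s(M)$, then $(N,t)=(N,s)$.
\end{lemma}

\begin{proof}
By \cite{AB,Go}, $B\G_t(M)$ is a component of $\map(M,BG)$. Identify the components of $\map^*(M,BG)$ with one another by the coaction $M\to M\vee S^4$. The evaluation fibration then gives a homotopy fibration sequence
\[
G\longrightarrow\map^*_0(M,BG)\longrightarrow B\G_t(M)\longrightarrow BG.
\]
By Lang's theorem for $S^4$ \cite{La} and naturality with respect to $q$, the first map is $q^*\circ(\pm t\partial)$. Since $[\Sigma V,BG]=0$, we obtain
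\[
[V,\G_t(M)]\cong[V\wedge M,G]/tJ.
\]
These groups are finitely generated and nilpotent, so their torsion elements form finite subgroups. If that of $[V\wedge M,G]$ has order $\tau$, then that of $[V,\G_t(M)]$ has order $\tau/|tJ|$.

The torsion elements of $[V,\G_t(M)]$ are exactly the classes which become null-homotopic when the target is rationalized \cite[Chapter II]{HMR}. Their number therefore depends only on the homotopy type of the space $\G_t(M)$, and not on its multiplication. Hence $|tJ|=|sJ|$. For the $p$-primary part $J_p$, the order of $p^kJ_p$ decreases strictly with $k$ until it reaches 1. It follows that $(N,t)=(N,s)$.
\end{proof}

\subsection{The case when $M$ is orientable}

Let $d$ be as in Theorem~\ref{class}. We identify $\Sigma M_3$ with the complex $Y$ of Proposition~\ref{cells}, so that $\Sigma f=c\circ\eta$.

\begin{lemma}\label{lower}
The exponent of $J$ is divisible by $d$.
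\end{lemma}

\begin{proof}
The class $\partial\circ\iota$ has order 12 for $SU(2)$ and 24 for $SU(3)$. By \eqref{kernel}, $\ker q^*$ is killed by 2, and it is zero if $M$ is spin. This settles every case except $G=SU(3)$ with $0<r<\infty$.

In that case $c$ has finite order. So for every $u:\CP^2\wedge Y\to SU(3)$, the class $u\circ(1\wedge c)$ has finite order in $[\CP^2\wedge S^3,SU(3)]$. This group embeds in $\pi_5(SU(3))\cong\Z$, because $\pi_7(SU(3))=0$. Thus $u\circ(1\wedge c)$ is null-homotopic, and $q^*$ is injective by \eqref{kernel}.
\end{proof}

\begin{lemma}\label{period}
For all $t$ there is a homotopy equivalence $\G_{t+d}(M)\simeq\G_t(M)$.
\end{lemma}

\begin{proof}
We first find a map $\lambda:G\to\map^*(M_3,G)\simeq\map^*(Y,BG)$ with $f^*\circ\lambda\simeq d\partial$. If $d$ is the order of $\partial$, the constant map will do. Two cases remain.

Let $G=SU(3)$ and $r=\infty$. Proposition~\ref{cells}(2) gives $\rho:Y\to S^3$ with $\rho\circ\Sigma f\simeq\eta$. Take $\lambda$ to be the lift in (F3) followed by $\rho^*$.

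Let $G=SU(2)$ and $r>0$. There is a map $Y_r\to P^4(2)$ of degree one on the bottom cell, and hence a map $\rho:Y\to P^4(2)$ with $\rho\circ\Sigma f\simeq i\eta$. The adjoint $S^3\to\Omega^3BG$ of $\eta^2\in\pi_5(S^3)$ has order two, so it lifts to $\map^*(P^4(2),BG)$. Let $\lambda$ be this lift followed by $\rho^*$. Then $f^*\circ\lambda$ is adjoint to $\eta^3$, so it is $6\partial$ by (F1).

The map $(g,u)\mapsto(g,\lambda(g)\cdot u)$ is a homeomorphism of $G\times\map^*(M_3,G)$, and its composite with $\Phi_t$ is homotopic to $\Phi_{t+d}$. Now apply Lemma~\ref{model}.
\end{proof}

The next proof assembles a self-equivalence one prime at a time, as is done over $S^4$ in \cite{Ko,HK06}. It works over $M$ because the target of $\Phi_t$ is still $\Omega^3G$.

\begin{lemma}\label{unit}
If $k$ is coprime to 6, then $\G_{kt}(M)\simeq\G_t(M)$.
\end{lemma}

\begin{proof}
We have $\Phi_t\simeq t\partial+\eta^*\circ c^*$. The maps $\partial$ and $\eta^*:\Omega^2G\to\Omega^3G$ have connected domains, so they land in the base component $\Omega^3_0G$. Let $B=\Omega^3_0G$ for $SU(2)$, and let $B$ be the 2-connected cover of $\Omega^3_0G$ for $SU(3)$. In both cases $B$ is a connected triple loop space with finite homotopy groups.

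For $SU(3)$ we have $\pi_4(G)=0$ and $\pi_5(G)\cong\Z$, so there is a fibration sequence of loop maps
\[
S^1\longrightarrow B\longrightarrow\Omega^3_0G\longrightarrow K(\Z,2).
\]
The first map is null-homotopic. Hence $[E,B]\to[E,\Omega^3_0G]$ is an injective homomorphism for every complex $E$. We have $H^2(G;\Z)=0$, and also $H^2(\Omega^2G;\Z)=0$ because $\pi_1(\Omega^2G)\cong\Z$ and $\pi_2(\Omega^2G)=0$. So for either group $\partial$ and $\eta^*$ have lifts $\tilde\partial$ and $\tilde\eta$ to $B$, with $24\tilde\partial=0$ and $2\tilde\eta=0$. Put $\tilde\Phi_t=t\tilde\partial+\tilde\eta\circ c^*$.

For $SU(2)$ we have $\fib(\Phi_t)\simeq\fib(\tilde\Phi_t)$. For $SU(3)$, the space $\fib(\Phi_t)$ is the homotopy pullback of $\tilde\Phi_t$ and the null-homotopic map $S^1\to B$, so it is equivalent to $S^1\times\fib(\tilde\Phi_t)$. It therefore suffices to compare $\tilde\Phi_t$ with $\tilde\Phi_{kt}$.

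The space $B$ is weakly equivalent to the product of its localizations $B_{(p)}$. Let $h$ be the self-equivalence which is the $k$-th power map for $p=2,3$ and the identity for $p\geq5$. Since $24\tilde\Phi_t=0$, the components of $\tilde\Phi_t$ at primes $p\geq5$ are null-homotopic. Thus $h\circ\tilde\Phi_t\simeq k\tilde\Phi_t$. As $k$ is odd and $2\tilde\eta=0$, this is $\tilde\Phi_{kt}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}(1) and (2)]
Necessity follows from Lemmas~\ref{count} and~\ref{lower}. Conversely, if $(d,t)=(d,s)$, then $s\equiv kt\pmod d$ for some $k$ coprime to $d$. Since $6$ divides $d$, Lemmas~\ref{unit} and~\ref{period} give $\G_t(M)\simeq\G_{kt}(M)\simeq\G_s(M)$.
\end{proof}

\subsection{The case when $M$ is non-orientable}

\begin{proof}[Proof of Theorem~\ref{class}(3)]
Suppose that $x^4\neq0$. Extend the structure group of the double cover classified by $x$ from the center $\{\pm1\}$ to $SU(2)$. The associated real 4-plane bundle has total Stiefel--Whitney class $(1+x)^4$, so we obtain the nontrivial $SU(2)$-bundle. Its transition functions are central, so its gauge group is isomorphic to $\map(M,SU(2))=\G_0(M)$.

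Conversely, suppose that $\G_0(M)\simeq\G_1(M)$. Then $J=0$ by Lemma~\ref{count}. By (F1) and \eqref{kernel}, there is a map $u:\Sigma^3M_3\to S^3$ such that $u\circ\Sigma^3f$ generates $\pi_6(S^3)$. As $\Sigma^3M_3$ is 3-connected, $u$ lifts to the 3-connected cover $S^3\langle3\rangle$.

Localize at 2. The only reduced homology of $S^3\langle3\rangle$ below degree 8 is $\Z/2$ in degree 4, so there is a 7-connected map $P^5(2)\to S^3\langle3\rangle$. Hence $u$ factors through a map $u':\Sigma^3M_3\to P^5(2)$, and $\xi=u'\circ\Sigma^3f$ generates $\pi_6(P^5(2))\cong\Z/4$. The sequence
\[
\Z/2\cong\pi_6(S^4)\longrightarrow\pi_6(P^5(2))\longrightarrow\pi_6(S^5)
\]
is in the stable range and so is exact. Thus $\xi$ pinches to $\eta$, and $Sq^2Sq^1$ takes the bottom class of $P^5(2)\cup_\xi e^7$ to the top class. The map $u'$ extends to a map $\Sigma^3M\to P^5(2)\cup_\xi e^7$ which is an isomorphism on $H^7(-;\Z/2)$. Pulling back the bottom class gives $x\in H^1(M;\Z/2)$ with $x^4=Sq^2Sq^1x\neq0$.
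\end{proof}

For example, there is one homotopy type of $SU(2)$-gauge groups over $\RP^4$, and there are two over $\RP^2\times\RP^2$.

\begin{remark}
Let $M$ be orientable with $0<r<\infty$. Then neither $S^4$ nor $\CP^2$ can serve as a model for all $G$. For $SU(3)$, a decomposition $\G_t(M)\simeq\G_t(\CP^2)\times E$ with $E$ independent of $t$ would give $\G_0(M)\simeq\G_{12}(M)$. For $SU(2)$, a decomposition $\G_t(M)\simeq\G_t(S^4)\times E$ would make the torsion subgroups of $\pi_2(\G_0(M))$ and $\pi_2(\G_6(M))$ have different orders. Both conclusions contradict Theorem~\ref{class}.

If in addition \eqref{star} fails, we have decomposed $\G_t(M)$ as a product only after looping once or localizing at an odd prime. We do not know whether the fibration in Theorem~\ref{main}(4) always splits in this case. Theorem~\ref{class} does not depend on the answer.
\end{remark}

\end{document}
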